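\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\shHom}{\mathcal{H}om}
\newcommand{\shExt}{\mathcal{E}xt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
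\DeclareMathOperator{\ch}{ch}

\title[Semistable rank 6 bundles related to cubic surfaces]{The whole moduli
space of semistable rank 6 vector bundles related to cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all slope semistable rank 6 vector bundles on $\PP^3$ with Chern
polynomial $1+3t+6t^2+4t^3$. Catanese and Tonoli showed that the simple bundles
with minimal cohomology form a space bimeromorphic to the G.I.T. quotient $\fN$
of the tensors of type $(3,3,4)$. We prove, with no assumption on cohomology,
that every semistable bundle comes from a tensor, and that these bundles form a
small resolution of an explicit open set of $\fN$. We decide which of them are
Gieseker stable, and we identify all of $\fN$ with the Gieseker--Maruyama space
of the dual Chern classes. In contrast, the moduli space of simple bundles has
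components of arbitrarily large dimension.

The main tool is a sharp bound for the Hilbert polynomial of a semistable sheaf
of small slope on $\PP^n$. It shows that, for $b\geq na$, the Gieseker--Maruyama
space of the class $b[\hol]-a[\hol(-1)]$ is a moduli space of Kronecker modules.
The constant $n$ is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Rank 6 vector bundles on $\PP^3$ with Chern polynomial
\begin{equation*}\tag{$*$}
1+3t+6t^2+4t^3
\end{equation*}
arise in the construction of sextic surfaces with an even set of 56 nodes
(cf. \cite{CT1}). They are obtained from tensors. Put $V:=H^0(\PP^3,\hol(1))$
and let $U,W$ be vector spaces of dimension 3. A tensor
$B\in U^\vee\otimes W\otimes V^\vee$ is a $3\times3$ matrix whose determinant
defines, in general, a cubic surface in the dual space. By the Euler sequence it
also gives a map
$$\beta:U\otimes\Omega^1(2)\ra W\otimes\hol(1),$$
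and the {\bf kernel construction} associates to $B$ the sheaf $\E_B:=\ker\beta$.
If $\beta$ is surjective, $\E_B$ is a rank 6 bundle with Chern polynomial $(*)$.

Let $\fM^s(6;3,6,4)$ be the analytic moduli space of simple bundles with these
invariants. Catanese and Tonoli \cite{CT2} study its open set $\fA$ of bundles
with {\bf minimal cohomology}: $\E$ has only $H^0$, the twists $\E(-1)$ and
$\E(-2)$ have only $H^1$, and $\E(-3)$ and $\E(-4)$ have no cohomology. Their
main theorem says that $\fA$ is irreducible of dimension 19, and bimeromorphic to
an open set of the G.I.T. quotient
$$\fN:=\PP(U^\vee\otimes W\otimes V^\vee)/\!/\,SL(U)\times SL(W).$$
They prove slope semistability under a further assumption on the sections, and
they conjecture Gieseker stability. The quotient $\fN$ was later studied, for
other reasons, in \cite{LLSS}.

For a general $B$ the conjecture is now known. Indeed $\E_B^\vee(1)$ is a
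Steiner bundle, that is, a cokernel of a map $\hol(-1)^a\ra\hol^b$, with
$(a,b)=(3,9)$. Coskun, Huizenga and Smith \cite{CHS} proved the slope stability
of general Steiner bundles in a range which includes this case. Their result,
like that of \cite{CT2}, concerns bundles whose presentation or cohomology is
prescribed in advance.

Our first purpose is to show that semistability and the Chern classes alone
force such a presentation. This holds on every projective space. Put
$$P_{a,b}(t):=b\binom{t+n}{n}-a\binom{t+n-1}{n},$$
and let $N(n+1;a,b)$ be the G.I.T. moduli space of $b\times a$ matrices of linear
forms on $\PP^n$.

\medskip
{\bf Theorem A.} {\em Let $n\geq3$ and $b\geq na>0$. Every slope semistable sheaf
on $\PP^n$ with Hilbert polynomial $P_{a,b}$ is the cokernel of an injective map
$\hol(-1)^a\ra\hol^b$, and the Gieseker--Maruyama moduli space of these sheaves is
isomorphic to $N(n+1;a,b)$. The first assertion becomes false if the constant $n$
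in the hypothesis $b\geq na$ is replaced by any smaller number.}
\medskip

The model for this statement is Dr\'ezet's theorem on moduli spaces of height
zero on $\PP^2$ (cf. \cite{Dr}). On $\PP^3$ and in rank at most 4, these moduli
spaces fall under Schmidt's classification \cite{Sch} of sheaves with maximal
third Chern character.

The first step of the proof is the inequality $\ch_2\leq-c_1/2$ for semistable
sheaves of slope in $[0,1/(n-1)]$. The best bound we know of that is valid in all
ranks on $\PP^3$ is Koseki's $\ch_2\leq-c_1/4$ in the same range
(cf. \cite[Theorem 1.1]{Ko}). We restrict an extremal counterexample to a
hyperplane. This method is due to Feyzbakhsh \cite{Fe} and Li \cite{Li} in the
setting of tilt stability, and it is used in \cite{Ko}. We carry it out with
elementary modifications, in the spirit of Langer \cite{La}; a similar elementary
estimate appears in the proof of \cite[Lemma B.1]{MSW}. The new point is an
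inequality, depending on $n$, which is sharp and which reproduces itself under
restriction.

Our second purpose is to describe exactly the moduli space of rank 6 bundles, and
the third is to show that simplicity cannot replace semistability. Let
$\fN^{st}\subset\fN$ be the stable locus, and let $\fD\subset\fN$ be the closed
set of the classes of diagonal matrices.

\medskip
{\bf Main Theorem.} {\em Let $\fS\subset\fM^s(6;3,6,4)$ be the open set of slope
semistable bundles.
\begin{enumerate}
\item Every slope semistable reflexive sheaf of rank $6$ with Chern polynomial
$(*)$ is a simple vector bundle $\E_B$, with $B$ semistable. The space $\fS$ is
a connected Hausdorff manifold of dimension $19$, and $\fA\subsetneq\fS$.
\item The map $\E_B\mapsto[B]$ is a small resolution
$\pi:\fS\ra\fN\setminus\fD$. It is an isomorphism over $\fN^{st}$, and its other
fibres are isomorphic to $\PP^3$.
\item A bundle $\E_B\in\fS$ is slope stable if and only if it is Gieseker
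semistable, if and only if $B$ is stable. This is the case whenever
$H^0(\E_B)\otimes\hol\ra\E_B$ is injective, but it fails for some bundles
in $\fA$.
\item The map $[B]\mapsto\E_B^\vee(1)$ extends from $\fN^{st}$ to an isomorphism
of $\fN$ with the whole Gieseker--Maruyama space $\fM(6;3,6,10)$.
\item The space $\fM^s(6;3,6,4)$ has irreducible components of arbitrarily large
dimension.
\end{enumerate}}
\medskip

Part (3) proves the stability conjecture of \cite{CT2} for every bundle which
satisfies the ``second assumption'' of that paper, and disproves it for $\fA$ as
a whole. In (4) the passage to duals is necessary, since the Gieseker--Maruyama
space $\fM(6;3,6,4)$ is reducible (Remark \ref{reducible}). We do not classify
its remaining components, which contain no vector bundles, nor the simple bundles
which are not slope semistable.

\section{Hyperplane sections and the second Chern class of a semistable sheaf}

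We work over $\C$ and regard Chern classes on $\PP^n$ as integers. We write
$r(F)$ for the rank and $\mu(F)=c_1(F)/r(F)$ for the slope. Semistable sheaves are
understood to be torsion free, and $\mu$-(semi)stable means slope (semi)stable.
The {\em slopes} of a torsion free sheaf are the slopes of its Harder--Narasimhan
factors. Our general reference is \cite{HL}.

\begin{defn}
For a coherent sheaf $F$ on $\PP^n$, $n\geq2$, set
$$x(F):=\frac{c_1}{2}+\ch_2=\binom{c_1+1}{2}-c_2,\qquad
y(F):=\frac{c_1}{2}-\ch_2=c_1-x(F).$$
\end{defn}

These integers are additive in exact sequences. If $n\geq3$, they do not change
under restriction to a general hyperplane $i:H\hookrightarrow\PP^n$. For a sheaf
$G$ on $H$ we have
\begin{equation}\label{rules}
y(F(1))=y(F)-c_1(F),\quad c_1(i_*G)=r(G),\quad y(i_*G)=r(G)-c_1(G).
\end{equation}
For a $\mu$-semistable sheaf $G$ of slope $\nu$, Bogomolov's inequality
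$2r\ch_2\leq c_1^2$ (cf. \cite[Theorem 7.3.1]{HL}) reads
\begin{equation}\label{bog}
x(G)\leq r(G)\,\frac{\nu(1+\nu)}{2},\qquad y(G)\geq r(G)\,\frac{\nu(1-\nu)}{2}.
\end{equation}

\begin{lem}\label{restr}
Let $F$ be a $\mu$-semistable sheaf on $\PP^n$, $n\geq3$, of rank $r$ and slope
$\mu\in[0,1)$. Let $p,q$ be real numbers with $y(F)/r=p\mu=q(1-\mu)$. Assume that
every $\mu$-semistable sheaf $G$ of rank at most $r$ and slope $\nu\in[0,1]$
satisfies
\begin{equation}\label{tent}
\frac{y(G)}{r(G)}\geq
\begin{cases}p\nu&\text{if }\nu\leq\mu,\\ q(1-\nu)&\text{if }\nu\geq\mu.\end{cases}
\end{equation}
Let $F_H$ be the restriction of $F$ to a general hyperplane.
\begin{enumerate}
\item If $p+q\geq1$, the slopes of $F_H$ lie in $[1-p,q]$.
\item If $p+q<1$, then $F_H$ is $\mu$-semistable.
\end{enumerate}
\end{lem}

\begin{proof}
The sheaf $F_H$ is torsion free. Let $A\subset F_H$ be a saturated subsheaf of
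rank $\rho$, $0<\rho<r$, and let $F'\subset F$ be its inverse image. Then
$$F'/F(-1)=i_*A,\qquad F/F'=i_*(F_H/A).$$
Since $F(-1)\subset F'\subset F$, the slopes of $F'$ lie in $[\mu-1,\mu]$.
On this interval define
$$\ell(\nu):=p\nu\ \text{ for }\nu\geq0,\qquad
\ell(\nu):=(1-q)\nu\ \text{ for }\nu\leq0.$$
A Harder--Narasimhan factor $G$ of $F'$, of slope $\nu$, satisfies
$y(G)\geq r(G)\ell(\nu)$. For $\nu\geq0$ this is (\ref{tent}), and for $\nu\leq0$
it is (\ref{tent}) applied to $G(1)$, together with (\ref{rules}). Moreover
$y(F)=r\ell(\mu)$ and $y(F(-1))=r\ell(\mu-1)$.

Let $\lambda\leq\ell$ be an affine function on $[\mu-1,\mu]$, with derivative $s$.
Summing over the factors we get $y(F')\geq r\lambda(\mu(F'))$. By (\ref{rules})
this has two consequences:
\begin{itemize}
\item if $\lambda(\mu-1)=\ell(\mu-1)$, then $y(i_*A)\geq s\rho$, that is,
$\mu(A)\leq1-s$;
\item if $\lambda(\mu)=\ell(\mu)$, then $y(i_*(F_H/A))\leq s(r-\rho)$, that is,
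$\mu(F_H/A)\geq1-s$.
\end{itemize}
If $p+q\geq1$, then $\ell$ is convex. We may take $\lambda=(1-q)\nu$ and
$\lambda=p\nu$, and (1) follows. If $p+q<1$, then $\ell$ is concave, and we take
for $\lambda$ its chord. Here $s=\ell(\mu)-\ell(\mu-1)=1-\mu$, so that
$\mu(A)\leq\mu$.
\end{proof}

\begin{thm}\label{c2}
Let $F$ be a $\mu$-semistable sheaf on $\PP^n$, $n\geq2$, with $0\leq\mu(F)<1$.
Then
$$y(F)\geq c_1(F)\qquad\text{or}\qquad(n-2)\,y(F)\geq r(F)-c_1(F).$$
In particular, if moreover $\mu(F)\leq1/(n-1)$, then $x(F)\leq0$.
\end{thm}

\begin{proof}
The second assertion follows from the first, since $\mu\leq1/(n-1)$ means
$r-c_1\geq(n-2)c_1$, and since the second alternative is impossible for $n=2$.

We use induction on $n$. On $\PP^2$ we have $x(F)=\chi(F(-1))$. This is at most
$0$, because $H^0(F(-1))=0$ and $H^2(F(-1))=\Hom(F,\hol(-2))^\vee=0$.

Let $n\geq3$ and suppose that there is a counterexample, of rank $r_0$. By
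(\ref{bog}) every counterexample has $0<y<c_1<r$. So the ratio $y/r$ takes
finitely many values on the counterexamples of rank at most $r_0$. Choose such an
$F$ with $y/r$ minimal, and put
$$p:=\frac{y(F)}{c_1(F)}<1,\qquad q:=\frac{y(F)}{r(F)-c_1(F)}<\frac1{n-2}.$$
If a sheaf $G$ violated (\ref{tent}), we would have
$$y(G)/r(G)<\min\{p\nu,\ q(1-\nu)\}\leq y(F)/r(F).$$
Then $0<\nu<1$ by (\ref{bog}), and $G$ would be a counterexample with a smaller
ratio. Hence Lemma \ref{restr} applies to $F$.

In case (2) of the lemma, $F_H$ is a counterexample on $\PP^{n-1}$, against the
induction hypothesis. In case (1), the slopes of $F_H$ lie in the open interval
$(0,1/(n-2))$. By induction all its Harder--Narasimhan factors have $x\leq0$.
Thus $x(F)\leq0$, which contradicts $p<1$.
\end{proof}

\begin{cor}\label{band}
Let $F$ be $\mu$-semistable on $\PP^n$, $n\geq3$, with $x(F)=0$ and slope
$\mu\in[0,1/(n-1)]$. Then the slopes of a general hyperplane section $F_H$ lie in
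$[0,1/(n-2)]$.
\end{cor}

\begin{proof}
Take $p=1$ and $q=\mu/(1-\mu)\leq1/(n-2)$ in Lemma \ref{restr}. For $\nu\leq\mu$,
condition (\ref{tent}) is the second assertion of Theorem \ref{c2}. For
$\mu\leq\nu<1$, both $\nu$ and $(1-\nu)/(n-2)$ are at least $q(1-\nu)$, so it
follows from the first assertion. For $\nu=1$ it follows from (\ref{bog}).
\end{proof}

\section{Steiner sheaves and Kronecker modules}

In this section $n\geq3$ and $V:=H^0(\PP^n,\hol(1))$.

\begin{defn}
A {\bf Steiner sheaf} of type $(a,b)$ is a torsion free sheaf $F$ with a
resolution $0\ra\hol(-1)^a\ra\hol^b\ra F\ra0$.
\end{defn}

Such a sheaf has $c_1=a$, rank $b-a$, $x=0$, and Hilbert polynomial $P_{a,b}$.
We recall the standard cohomological characterization.

\begin{lem}\label{cohom}
A torsion free sheaf $F$ is a Steiner sheaf if and only if $H^n(F(-n))=0$ and
$F(-j)$ has no cohomology for $1\leq j\leq n-1$. In particular an extension of
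Steiner sheaves is a Steiner sheaf.
\end{lem}

\begin{proof}
The conditions are clearly necessary. If they hold, $F$ is $0$-regular, hence
globally generated. The kernel $R$ of $H^0(F)\otimes\hol\ra F$ is such that
$R(-j)$ has no cohomology for $0\leq j\leq n-1$. By Beilinson's theorem $R$ is a
direct sum of copies of $\hol(-1)$.
\end{proof}

\begin{thm}\label{hilb}
Let $F$ be a torsion free sheaf on $\PP^n$ whose slopes lie in $[0,1/(n-1)]$. Put
$a:=c_1(F)$ and $b:=r(F)+c_1(F)$. Then the polynomial
$$D_F(t):=\chi(F(t))-P_{a,b}(t)$$
is at most $0$ for $t\gg0$. It is identically zero if and only if $F$ is a Steiner
sheaf.
\end{thm}

\begin{proof}
We use induction on $n$. As $D_F$ is additive, Lemma \ref{cohom} allows us to
assume that $F$ is $\mu$-semistable. By Riemann--Roch, $D_F$ has degree at most
$n-2$, and the coefficient of $t^{n-2}$ is $x(F)/(n-2)!$. By Theorem \ref{c2} we
may therefore assume that $x(F)=0$.

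It suffices to show that either $D_F(t)<0$ for $t\gg0$, or else
\begin{equation}\label{goal}
D_F\text{ is constant, and }H^i(F(-j))=0\text{ for }i\geq2,\ 1\leq j\leq n-1.
\end{equation}
Indeed, for these $j$ we have $P_{a,b}(-j)=0$ and $H^0(F(-j))=0$. So (\ref{goal})
gives $D_F=-h^1(F(-j))\leq0$. If $D_F=0$, then Lemma \ref{cohom} applies, because
$H^n(F(-n))=\Hom(F,\hol(-1))^\vee=0$.

\smallskip
{\em The case $n=3$.} Here $D_F$ is constant, and $H^3(F(-1))=H^3(F(-2))=0$ by
Serre duality.

{\bf Claim:} $H^2(F(-2))=\Ext^1(F,\hol(-2))^\vee$ vanishes.

Otherwise there is a non split extension
$$0\ra\hol(-2)\ra\widetilde F\ra F\ra0.$$
The slopes of $\widetilde F$ are at most $1/2$. We show that they are at least
$-1$. Let $Q$ be a torsion free quotient of $\widetilde F$. Every quotient of $F$
has $c_1\geq0$. So $c_1(Q)\geq0$ if $\hol(-2)$ maps to zero in $Q$, and
$c_1(Q)\geq-2$ in any case. Hence $\mu(Q)\geq-1$, unless $Q$ has rank 1,
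$c_1(Q)=-2$, and $\hol(-2)\ra Q$ is injective. In that case $\hol(-2)\ra Q$ is an
isomorphism and the extension splits, which was excluded.

By (\ref{bog}) and Theorem \ref{c2}, all Harder--Narasimhan factors of
$\widetilde F$ have $x\leq0$. But $x(\widetilde F)=x(F)+x(\hol(-2))=1$. This proves
the claim.

By Corollary \ref{band} we have $H^2(F_H(-1))=\Hom(F_H,\hol_H(-2))^\vee=0$. Thus
$H^2(F(-2))$ surjects onto $H^2(F(-1))$, and (\ref{goal}) holds.

\smallskip
{\em The case $n\geq4$.} By Corollary \ref{band} the induction hypothesis applies
to $F_H$, and $D_{F_H}(t)=D_F(t)-D_F(t-1)$. If $D_{F_H}$ is negative for $t\gg0$,
so is $D_F$. Otherwise $D_F$ is constant and $F_H$ is a Steiner sheaf. Then
$H^i(F_H(t))=0$ for $i\geq1$ and $t\geq-(n-2)$. It follows that
$H^i(F(t-1))\cong H^i(F(t))$ for $i\geq2$ and $t\geq-(n-2)$. Serre's vanishing
theorem now gives (\ref{goal}).
\end{proof}

We turn to the matrices which present Steiner sheaves. A {\bf Kronecker module}
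$M$ of type $(a,b)$ is a linear map $A\otimes V^\vee\ra C$, where $\dim A=a$ and
$\dim C=b$. It determines
$$\varphi_M:A\otimes\hol(-1)\ra C\otimes\hol,\qquad F_M:=\coker\varphi_M.$$
Kronecker modules form an abelian category with $\Ext^i=0$ for $i\geq2$. If $M'$
has type $(a',b')$, then
\begin{equation}\label{euler}
\dim\Hom(M,M')-\dim\Ext^1(M,M')=aa'+bb'-(n+1)ab'.
\end{equation}
If $\varphi_M$ and $\varphi_{M'}$ are injective, then
$\Ext^i(F_M,F_{M'})=\Ext^i(M,M')$ for all $i$, because $(\hol(-1),\hol)$ is a
strong exceptional pair.

The module $M$ is {\em semistable} if $ab'\geq a'b$ for all submodules of type
$(a',b')$, and {\em stable} if the inequality is strict for all proper nonzero
submodules. By King \cite{Ki} these are the notions of G.I.T. for the group
$SL(A)\times SL(C)$. The quotient $N(n+1;a,b)$ corepresents the functor of
families of semistable modules. Semistable modules with a fixed ratio $b/a$ have
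Jordan--H\"older filtrations, and two modules give the same point of the quotient
exactly when they have the same stable factors.

\begin{lem}\label{easy}
Let $b>a>0$, and let $\varphi_M$ be injective. If $F_M$ is $\mu$-semistable, then
$M$ is semistable. If $F_M$ is Gieseker stable, then $M$ is stable.
\end{lem}

\begin{proof}
Let $M'\subset M$ have type $(a',b')$. The kernel of $F_{M'}\ra F_M$ is
$R:=\ker\varphi_{M/M'}$, a subsheaf of $\hol(-1)^{a-a'}$. If $\rho$ is its rank,
then $c_1(R)\leq-\rho$. Semistability, applied to $F_{M'}/R$, gives
$$a'+\rho\leq\frac{a}{b-a}\,(b'-a'-\rho).$$
Hence $a'b\leq ab'$. In case of equality $R=0$, and $F_{M'}$ is a subsheaf of
$F_M$ whose Hilbert polynomial is proportional to $P_{a,b}$.
\end{proof}

\begin{prop}\label{hard}
Let $M$ be semistable of type $(a,b)$, with $b\geq na>0$. Then $\varphi_M$ is
injective, and $F_M$ is reflexive and Gieseker semistable. If $M$ is stable, then
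$F_M$ is $\mu$-stable.
\end{prop}

\begin{proof}
Suppose that $\varphi_M$ kills a vector $0\neq e\in A$ at a point $\xi\in\PP^n$.
Then $e$ generates a submodule of type $(1,b')$ with $b'\leq n$. Semistability
forces $b'=n$ and $b=na$. So this submodule is a stable factor of $M$, and it
determines $\xi$. There are therefore only finitely many such points. It follows
that $\varphi_M$ is injective, and that $F:=F_M$ is locally free outside a finite
set. It has depth at least $n-1\geq2$ at every closed point, so it is reflexive.

Let $Q$ be any torsion free quotient of $F$ whose slope is the minimal slope of
$F$, and put $K:=\ker(F\ra Q)$. Then $Q$ is $\mu$-semistable,
$0\leq\mu(Q)\leq\mu(F)\leq1/(n-1)$, and the slopes of $K$ are at least
$\mu(Q)\geq0$. We shall show that $Q$ comes from a quotient module of $M$.

The sheaf $R:=\ker(C\otimes\hol\ra Q)$ sits in an exact sequence
$$0\ra A\otimes\hol(-1)\ra R\ra K\ra0,$$
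so its slopes lie in $[-1,0]$. By Theorem \ref{c2}, $x(R)=-x(Q)\geq0$. By
(\ref{bog}), only the slopes $0$ and $-1$ can then occur. Let $R_0\subset R$ be
the Harder--Narasimhan piece of slope $0$, and put $R_1:=R/R_0$.

Recall that a globally generated torsion free sheaf with $c_1\leq0$ is trivial.
This applies to $(C\otimes\hol)/R_0$, which is therefore $C''\otimes\hol$ for a
quotient $C''$ of $C$. It also shows that the image of $A\otimes\hol(-1)$ in $R_1$
is $I=A''\otimes\hol(-1)$, for a quotient $A''$ of $A$. Now
$c_1(R_1/I)=-r(R_1/I)$, while $c_1(R_1/I)\geq0$ because $R_1/I$ is a quotient of
$K$. Hence $R_1/I$ is supported in codimension at least 2. As $I$ is locally free
and $R_1$ is torsion free, $R_1=I$. We obtain
$$0\ra A''\otimes\hol(-1)\ra C''\otimes\hol\ra Q\ra0,$$
where $(A'',C'')$ is a quotient module of $M$, say of type $(a'',b'')$.

Semistability of $M$ gives $ab''\leq a''b$, that is, $\mu(Q)\geq\mu(F)$. So $F$ is
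$\mu$-semistable. Moreover every torsion free quotient of slope $\mu(F)$ comes
from a quotient module with $ab''=a''b$, and has Hilbert polynomial proportional
to $P_{a,b}$. Thus $F$ is Gieseker semistable. If $M$ is stable, the only such
quotient is $F$ itself.
\end{proof}

\begin{thm}\label{moduli}
Let $b\geq na>0$, and let $F$ be a sheaf on $\PP^n$ with Hilbert polynomial
$P_{a,b}$. The following are equivalent:
\begin{enumerate}
\item $F$ is $\mu$-semistable;
\item $F$ is Gieseker semistable;
\item $F\cong F_M$ for a semistable module $M$ of type $(a,b)$.
\end{enumerate}
The same holds with ``stable'' throughout. The map $M\mapsto F_M$ induces an
isomorphism of $N(n+1;a,b)$ with the Gieseker--Maruyama moduli scheme of sheaves
with Hilbert polynomial $P_{a,b}$.
\end{thm}

\begin{proof}
We have $\mu(F)=a/(b-a)\leq1/(n-1)$. So (1) implies (3) by Theorem \ref{hilb} and
Lemma \ref{easy}, and (3) implies (2) by Proposition \ref{hard}. Clearly (2)
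implies (1). For the stable version, $\mu$-stability implies Gieseker stability,
and we use Lemma \ref{easy} and Proposition \ref{hard} again.

A family of semistable modules gives a fibrewise injective map, whose cokernel is
flat. Conversely, let $\mathcal F$ be a flat family of semistable sheaves, and let
$f$ be the projection to the base. By Lemma \ref{cohom} and base change,
$f_*\mathcal F$ is locally free of rank $b$, and $f^*f_*\mathcal F\ra\mathcal F$
is surjective. Its kernel is flat with fibres $\hol(-1)^a$, so it is the pull back
of a rank $a$ bundle, twisted by $\hol(-1)$. These constructions are inverse to
each other. Hence the two moduli schemes corepresent the same functor.
\end{proof}

To see that the range is optimal we need two results of \cite{CHS}, numbered as in
the arXiv version. By its Theorem 1.7, a general module of type $(a,b)$ with
$a+n\leq b\leq na$ gives a $\mu$-stable Steiner bundle. By its Lemma 2.4, a
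consequence of Macaulay's bound, every subspace $0\neq I\subsetneq S^kV$ satisfies
\begin{equation}\label{mac}
\frac{\dim(I\cdot V)}{\dim S^{k+1}V}>\frac{\dim I}{\dim S^kV}.
\end{equation}

\begin{prop}\label{sharp}
Let $a=\binom{n+k}{n}$ and $b=\frac{nk}{k+1}\,a$, with $k\gg0$. Then there is a
Gieseker semistable sheaf with Hilbert polynomial $P_{a,b}$ which is not a Steiner
sheaf.
\end{prop}

\begin{proof}
Let $A:=(S^kV)^\vee$, and let $C$ be the quotient of $A\otimes V^\vee$ by
$(S^{k+1}V)^\vee$. This is a module $M_0$ of type $(a,b)$. At each point $\xi$ the
map $\varphi_{M_0}$ kills $\xi^k$, so it is not injective.

Let $0\neq A'\subsetneq A$ have dimension $a'$ and annihilator $I\subset S^kV$.
Its image in $C$ has dimension $(n+1)a'-\dim(I\cdot V)^\perp$. By (\ref{mac}) this
exceeds $a'b/a$. Hence $M_0$ is stable.

Suppose that all the semistable sheaves are Steiner sheaves. By Lemma \ref{easy}
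and the last part of the previous proof, we obtain a morphism from the
Gieseker--Maruyama space to $N(n+1;a,b)$. Its image is closed, since the source is
projective. It is dense, since a general module gives a stable bundle. So $[M_0]$
is in the image. As $M_0$ is stable, it is then isomorphic to the module of a
Steiner sheaf. This is absurd, because $\varphi_{M_0}$ is not injective.
\end{proof}

Since $nk/(k+1)$ tends to $n$, Theorem \ref{moduli} and Proposition \ref{sharp}
prove Theorem A.

\section{Vector bundles on $\PP^3$ with Chern polynomial $1+3t+6t^2+4t^3$:
their tensors and their stability}

From now on $n=3$. We regard a tensor as a Kronecker module $B:U\otimes V\ra W$,
with $V$ in place of $V^\vee$. If $\dim U=\dim W$, it is semistable exactly when
every subtensor $(U',W')$ has $\dim W'\geq\dim U'$. The stable tensors of type
$(1,1)$ are the nonzero linear forms $\xi\in V^\vee$. We denote them by $S_\xi$,
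and we identify $\xi$, up to scalars, with a point of $\PP^3$.

We first recall the usual reflection of Kronecker modules (cf. \cite{Dr}). Let $B$
be surjective of type $(3,3)$, with kernel $K\subset U\otimes V$. The dual of this
inclusion is a module
$$M_B:U^\vee\otimes V^\vee\ra K^\vee$$
of type $(3,9)$. The quotients of $M_B$ correspond to pairs $U'\subset U$,
$K'\subset K\cap(U'\otimes V)$, and
$$\dim\big(K\cap(U'\otimes V)\big)=4\dim U'-\dim B(U'\otimes V).$$
Hence $M_B$ is (semi)stable if and only if $B$ is. Semistable modules are
surjective maps, so the construction is reversible. It works in families and
reverses morphisms. In particular
\begin{equation}\label{refl}
\fN\cong N(4;3,9).
\end{equation}

Put $F_B:=F_{M_B}$. Inside $U\otimes V\otimes\hol(1)$, the sheaf $\E_B$ is the
intersection of $K\otimes\hol(1)$ with $U\otimes\Omega^1(2)$. Therefore
\begin{equation}\label{dual}
\E_B=\ker\big(K\otimes\hol(1)\ra U\otimes\hol(2)\big)=F_B^\vee(1).
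\end{equation}
Moreover $\beta$ is surjective if and only if the map in (\ref{dual}) is, that is,
if and only if $F_B$ is locally free of rank 6.

\begin{lem}\label{locfree}
For a semistable tensor $B$ of type $(3,3)$ the following are equivalent:
\begin{enumerate}
\item $\beta$ is surjective;
\item $B$ has no quotient $S_\xi$;
\item $B$ is stable, or it is a non split extension
\begin{equation}\label{ext}
0\ra S_\xi\ra B\ra T\ra0
\end{equation}
with $T$ stable of type $(2,2)$.
\end{enumerate}
In this case $\E_B$ is a simple $\mu$-semistable bundle, with
$\Ext^2(\E_B,\E_B)=0$ and $\dim\Ext^1(\E_B,\E_B)=19$.
\end{lem}

\begin{proof}
The map $\beta$ fails to be surjective at $\xi$ exactly when
$w\circ B=u\otimes\xi$ for some $0\neq w\in W^\vee$ and $u\in U^\vee$. Such a pair
$(u,w)$ is a nonzero morphism $B\ra S_\xi$, and it is surjective by semistability.
So (1) and (2) are equivalent.

If $B$ is not stable and (2) holds, then $B$ has a stable quotient $T$ of type
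$(2,2)$, and the resulting sequence (\ref{ext}) does not split. Conversely, given
(\ref{ext}), a nonzero morphism $B\ra S_{\xi'}$ would split the sequence, because
$\Hom(T,S_{\xi'})=0$.

A stable module has only scalar endomorphisms. So has a non split extension of two
non isomorphic stable modules of the same slope. The last assertions now follow
from (\ref{dual}), Proposition \ref{hard}, and (\ref{euler}) applied to $M_B$.
\end{proof}

\begin{prop}\label{all}
Every $\mu$-semistable reflexive sheaf $\E$ of rank $6$ with Chern polynomial
$(*)$ is a vector bundle $\E_B$, with $B$ as in Lemma \ref{locfree}.
\end{prop}

\begin{proof}
The sheaf $F:=\E^\vee(1)$ is $\mu$-semistable of slope $1/2$. Since $\E$ is
reflexive, $\shExt^1(\E,\hol)$ has finite length $l$, and the higher $\shExt$
sheaves vanish. In the Grothendieck group $[\E]=9[\hol(1)]-3[\hol(2)]$, whence
$$[F]=9[\hol]-3[\hol(-1)]+l\,[\text{point}].$$
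Thus $D_F=l\geq0$, and Theorem \ref{hilb} gives $l=0$. So $\E$ and $F$ are locally
free. By Theorem \ref{moduli}, $F=F_B$ for a semistable $B$, and we conclude by
(\ref{dual}).
\end{proof}

\begin{prop}\label{stab}
Let $B$ be as in Lemma \ref{locfree}. If $B$ is stable, then $\E_B$ is
$\mu$-stable. If not, then $\E_B$ is not Gieseker semistable, and
$H^0(\E_B)\otimes\hol\ra\E_B$ is not injective.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{hard} and (\ref{dual}). In the
second case, $\E_B$ contains the rank 2 sheaf
$G:=\ker(\xi:\Omega^1(2)\ra\hol(1))$. The image of $\xi$ is $\mathcal I_\xi(1)$.
Therefore
$$\chi(G(t))=\tfrac13\chi(\E_B(t))+1,\qquad h^0(G)\geq6-3>r(G).\qedhere$$
\end{proof}

By \cite[Lemma 1.5]{CT2}, the bundles with minimal cohomology are exactly the
$\E_B$ for which $H^0(\beta):U\otimes\Lambda^2V\ra W\otimes V$ is surjective. They
have $h^0=6$.

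\begin{lem}\label{AinS}
Every simple bundle with minimal cohomology is $\mu$-semistable.
\end{lem}

\begin{proof}
It suffices to show that $B$ is semistable. A subtensor of type $(u,w)$ with $u>w$
gives $6=h^0(\E_B)\geq6u-4w$. This forces $(u,w)=(1,0)$. But then $\Omega^1(2)$ is
a direct summand of $\E_B$, which is therefore not simple.
\end{proof}

\begin{example}\label{ex}
Let $\xi_0,\dots,\xi_3$ be a basis of $V^\vee$, and let the columns of a matrix
correspond to a basis of $U$. By duality, $H^0(\beta)$ is surjective if and only if
the equations $\sum_i\lambda_i\wedge B_{ij}=0$, $j=1,2,3$, have no nonzero
solution $\lambda_1,\lambda_2,\lambda_3\in V^\vee$. Consider
$$B_1=\begin{pmatrix}\xi_0&\xi_3&0\\0&\xi_0&\xi_1\\0&\xi_2&\xi_3\end{pmatrix},
\qquad
B_2=\begin{pmatrix}\xi_0&\xi_1&0\\0&\xi_0&\xi_1\\ \xi_2&0&\xi_3\end{pmatrix}.$$

The tensor $B_1$ is semistable, since $\det B_1\neq0$, but it is not stable. Its
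first and third columns give $\lambda_1=c\,\xi_0$, $\lambda_2=p\xi_1+q\xi_3$ and
$\lambda_3=q\xi_1+s\xi_3$. The second column then gives $c=p=q=s=0$. So
$H^0(\beta)$, and with it $\beta$, is surjective. By Lemma \ref{locfree} and
Proposition \ref{stab}, $\E_{B_1}$ lies in $\fA$ and is not Gieseker semistable.

The tensor $B_2$ is stable, since $\det B_2=\xi_0^2\xi_3+\xi_1^2\xi_2$ is
irreducible. The equations have the solution $(\xi_0,\xi_1,0)$. So $\E_{B_2}$ is a
$\mu$-stable bundle which does not lie in $\fA$.
\end{example}

\section{Simple bundles which are not semistable}

We now construct large families of simple bundles with Chern polynomial $(*)$,
that is, with Chern character $(6,3,-\frac32,-\frac52)$. They are built from two
rank 3 instanton bundles, each obtained by smoothing a modification of $\hol^3$
along lines. Such smoothings were studied in rank 2 in \cite{JMT}. We use the
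theorem of Hartshorne and Hirschowitz \cite{HH}: a union of $m$ general lines in
$\PP^3$ lies on no surface of degree $d$ if $m(d+1)\geq\binom{d+3}{3}$.

\begin{lem}\label{inst}
Let $k\geq7$ and $\gamma:=3\binom k2+1$. There exist simple vector bundles $I,J$
with Chern character $(3,0,-\gamma,0)$, trivial on a general line, such that
$I\otimes J(2k-1)$ has cohomology only in degree $1$, of dimension
$$h_k:=(2k+1)(3k^2-15k+6).$$
\end{lem}

\begin{proof}
Take $2\gamma$ general lines $L_1,\dots,L_\gamma,L'_1,\dots,L'_\gamma$, with
$L_i=\{f_i=g_i=0\}$. Let $f,g$ be the diagonal matrices with entries $f_i,g_i$,
and let $v$ be a $\gamma\times3$ matrix of linear forms, with rows $v_i$. Consider
the complex, in degrees $-1,0,1$,
\begin{equation}\label{monad}
\hol(-1)^\gamma\xrightarrow{\ \sigma_0\ }\hol^{2\gamma+3}
\xrightarrow{\ \tau_0\ }\hol(1)^\gamma,\qquad
\sigma_0=\begin{pmatrix}f\\ g\\ 0\end{pmatrix},\quad
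\tau_0=\begin{pmatrix}-g&f&v\end{pmatrix}.
\end{equation}
By the Koszul resolutions of the lines, it is quasi-isomorphic to the complex
$v:\hol^3\ra\bigoplus_i\hol_{L_i}(1)$ in degrees $0,1$. Form a second such complex
from the lines $L'_j$ and a matrix $v'$.

\smallskip
{\em Step 1: the vanishing.} Put $d:=2k-1$. Since the lines are disjoint, the
tensor product of the two complexes, twisted by $\hol(d)$, is quasi-isomorphic to
$$\hol(d)^{3\times3}\ra\bigoplus_i\hol_{L_i}(d+1)^3\oplus
\bigoplus_j\hol_{L'_j}(d+1)^3,\qquad
\Psi\mapsto(v_i\Psi,\ \Psi\,{}^t\!v'_j).$$
Its hypercohomology consists of the kernel and the cokernel on global sections.

We claim that the kernel is zero for general $v,v'$. It suffices to check this for
one choice. Let each $v_i$ and $v'_j$ have a single nonzero entry, which does not
vanish identically on the corresponding line. Arrange that each of the three
positions is used at least $\binom k2$ times in $v$, and likewise in $v'$. If
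$\Psi$ is in the kernel, each of its entries vanishes on at least $k(k-1)$ general
lines. For $k\geq7$ we have $k(k-1)\cdot2k\geq\binom{2k+2}{3}$, so $\Psi=0$ by
\cite{HH}. The cokernel then has dimension
$6\gamma(2k+1)-9\binom{2k+2}{3}=h_k$.

\smallskip
{\em Step 2: the limit sheaf.} Fix general $v,v'$. Each
$v_i:\hol^3\ra\hol_{L_i}(1)$ is surjective. So $\tau_0$ is surjective, and the only
cohomology sheaf of (\ref{monad}) is
$I_0=\ker(\hol^3\ra\bigoplus_i\hol_{L_i}(1))$. It is trivial on a general line. An
endomorphism of $I_0$ extends to a constant $3\times3$ matrix, which preserves the
kernel of each map $\C^3\ra H^0(\hol_{L_i}(1))$. Four of these kernels are points
of $\PP^2$ in general position. Hence $I_0$ is simple.

\smallskip
{\em Step 3: the smoothing.} Consider the map $(\sigma,\tau)\mapsto\tau\sigma$,
with values in the $\gamma\times\gamma$ matrices of quadrics. Vary $\sigma_0$ by
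blocks $X,Y,u$, and $\tau_0$ by blocks $X',Y',0$. The differential is
$$-gX+fY+X'f+Y'g+vu.$$
If $u_j$ denotes the $j$-th column of $u$, the $(i,j)$ entry is $v_iu_j$ plus an
arbitrary quadric in the ideal $(f_i,g_i,f_j,g_j)$, and these quadrics can be
chosen independently. For $i\neq j$ the ideal contains all quadrics. Also, $v_iu_i$
restricts to an arbitrary quadric on $L_i$. So the differential is surjective, and
the variety $\{\tau\sigma=0\}$ is smooth at $(\sigma_0,\tau_0)$. Moreover, any $u$
such that $v_iu_i|_{L_i}=0$ for all $i$ occurs in a tangent vector.

After a constant change of basis we have $v_i|_{L_i}=(l,m,0)$, with $l,m$
independent. We choose $u_i$ restricting to ${}^t(m,-l,0)$ in that basis, so that
$u_i$ has no zeros on $L_i$. Let $(\sigma_\epsilon,\tau_\epsilon)$ be an analytic
arc in $\{\tau\sigma=0\}$ with such a tangent vector.

We claim that $\sigma_\epsilon$ is injective at every point, for small
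$\epsilon\neq0$. Otherwise there is a sequence $\epsilon\ra0$, with unit vectors
$\xi_\epsilon\ra\xi$ in $\C^4$ and $c_\epsilon\ra c$ in $\C^\gamma$, such that
$\sigma_\epsilon(\xi_\epsilon)c_\epsilon=0$. Then $\sigma_0(\xi)c=0$. So $\xi$
lies on some $L_i$, and $c$ is a multiple of the $i$-th basis vector. Dividing the
last three rows by $\epsilon$ and passing to the limit, we get $u_i(\xi)=0$, a
contradiction.

The cohomology sheaves of the deformed complexes thus form a flat family, with
central fibre $I_0$ and locally free general fibre $I$. We construct $J$ in the
same way. Simplicity, triviality on a line, and the vanishing in Step 1 persist by
semicontinuity.
\end{proof}

\begin{prop}\label{big}
For every $k\geq7$ the space $\fM^s(6;3,6,4)$ contains a family of pairwise non
isomorphic bundles, of dimension at least $h_k-1$, none of which is
$\mu$-semistable.
\end{prop}

\begin{proof}
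Let $L$ be a line on which $I$ and $J$ are trivial. Choose a surjection
$J^\vee(1-k)\ra\hol_L(3)$, let $\cC$ be its kernel, and put $\cA:=I(k)$. Both $\cA$
and $\cC$ are simple and $\mu$-semistable, of slopes $k$ and $1-k$. Since
$2\gamma=3k^2-3k+2$, we find
$$\ch(\cA)+\ch(\cC)=(6,3,-\tfrac12,-\tfrac12)-(0,0,1,2)
=(6,3,-\tfrac32,-\tfrac52).$$

We have $\shHom(\cC,\cA)=I\otimes J(2k-1)$ and
$\shExt^1(\cC,\hol)=\hol_L(-1)$, and the higher $\shExt$ sheaves of $\cC$ vanish.
By Lemma \ref{inst}, $\Hom(\cC,\cA)=0$, and there is an exact sequence
$$0\ra\C^{h_k}\ra\Ext^1(\cC,\cA)\ra H^0(\hol_L(k-1)^3)\ra0.$$
A general extension $0\ra\cA\ra\E\ra\cC\ra0$ thus gives a section of
$\hol_L(k-1)^3$ without zeros. This means that $\cA^\vee\ra\shExt^1(\cC,\hol)$ is
surjective. So $\shExt^i(\E,\hol)=0$ for $i\geq1$, and $\E$ is locally free.

The subsheaf $\cA$ is the maximal destabilizing subsheaf of $\E$, so any
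endomorphism of $\E$ preserves it. The endomorphism acts by scalars on $\cA$ and
$\cC$, and these agree because the extension does not split. Since
$\Hom(\cC,\cA)=0$, the bundle $\E$ is simple. Likewise, two such extensions give
isomorphic bundles only if their classes are proportional. Hence an open set of
$\PP(\Ext^1(\cC,\cA))$ injects into $\fM^s(6;3,6,4)$.
\end{proof}

\section{Stability and the moduli space}

We can now assemble the statement announced in the introduction.

\medskip
{\bf Main Theorem.} {\em Let $\fS\subset\fM^s(6;3,6,4)$ be the open set of slope
semistable bundles.
\begin{enumerate}
\item Every slope semistable reflexive sheaf of rank $6$ with Chern polynomial
$(*)$ is a simple vector bundle $\E_B$, with $B$ semistable. The space $\fS$ is
a connected Hausdorff manifold of dimension $19$, and $\fA\subsetneq\fS$.
\item The map $\E_B\mapsto[B]$ is a small resolution
$\pi:\fS\ra\fN\setminus\fD$. It is an isomorphism over $\fN^{st}$, and its other
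fibres are isomorphic to $\PP^3$.
\item A bundle $\E_B\in\fS$ is slope stable if and only if it is Gieseker
semistable, if and only if $B$ is stable. This is the case whenever
$H^0(\E_B)\otimes\hol\ra\E_B$ is injective, but it fails for some bundles
in $\fA$.
\item The map $[B]\mapsto\E_B^\vee(1)$ extends from $\fN^{st}$ to an isomorphism
of $\fN$ with the whole Gieseker--Maruyama space $\fM(6;3,6,10)$.
\item The space $\fM^s(6;3,6,4)$ has irreducible components of arbitrarily large
dimension.
\end{enumerate}}

\begin{proof}
The first sentence of (1) is Proposition \ref{all} together with Lemma
\ref{locfree}. The correspondence between bundles and tensors holds in families,
as in the proof of Theorem \ref{moduli}. Hence $\fS$ is the orbit space of the
Zariski open set of tensors described in Lemma \ref{locfree}, under the free action
of $\Gamma:=(GL(U)\times GL(W))/\C^*$. It is connected, and by the same lemma it
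is smooth of dimension 19. We have $\fA\subsetneq\fS$ by Lemma \ref{AinS} and
Example \ref{ex}. The Hausdorff property will follow from the proof of (2).

\smallskip
By Lemma \ref{locfree}, $\pi$ is an isomorphism over $\fN^{st}$ and its image
misses $\fD$. Any other point of $\fN$ is the class of a tensor $B_0=S\oplus T$,
with $S$ and $T$ stable of types $(1,1)$ and $(2,2)$. Its stabilizer in $\Gamma$ is
$\C^*$. By (\ref{euler}), the normal space to its orbit is
$$\Ext^1(B_0,B_0)=\C^{12}\oplus\Ext^1(T,S)\oplus\Ext^1(S,T)
=\C^{12}\oplus\C^4\oplus\C^4,$$
with weights $0,1,-1$. We realize it as a linear slice of block matrices
$$\begin{pmatrix}S+\epsilon_1&e\\ e'&T+\epsilon_2\end{pmatrix},\qquad
(\epsilon_1,\epsilon_2)\in\C^{12},\quad e,e'\in\C^4.$$
By Luna's slice theorem \cite{Lu}, over a small analytic neighbourhood of $[B_0]$
the $\Gamma$-orbits are the $\C^*$-orbits in this slice. They have the same
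stabilizers, and closed orbits correspond to closed orbits. There are three cases.
\begin{itemize}
\item If $e=0$, the tensor has a quotient of type $(1,1)$.
\item If $e\neq0$ and $e'=0$, it is an extension (\ref{ext}). It does not split,
since its stabilizer is trivial.
\item If $e\neq0$ and $e'\neq0$, its orbit is closed and its stabilizer is trivial,
so it is stable.
\end{itemize}
By Lemma \ref{locfree}, near $[B_0]$ the map $\pi$ is therefore the product of the
identity of $\C^{12}$ with
$$\{(e,e')\mid e\neq0\}/\C^*\longrightarrow
\{4\times4\text{ matrices of rank}\leq1\},\qquad(e,e')\mapsto e\otimes e'.$$
This is the contraction of the zero section of $\hol_{\PP^3}(-1)^4$. So $\fS$ is
Hausdorff, and $\pi$ is proper and surjective onto $\fN\setminus\fD$. Its
exceptional set has codimension 4, and the nontrivial fibres are $\PP^3$. This
proves (2) and completes (1).

\smallskip
Part (3) is Proposition \ref{stab} together with Example \ref{ex}. The class
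$9[\hol]-3[\hol(-1)]$ has Chern polynomial $(1-t)^{-3}=1+3t+6t^2+10t^3$. So (4) is
Theorem \ref{moduli} for $(n,a,b)=(3,3,9)$, combined with (\ref{refl}) and
(\ref{dual}). Finally, (5) follows from Proposition \ref{big}, since $h_k$ tends to
infinity.
\end{proof}

\begin{rem}\label{reducible}
By the Main Theorem, the vector bundles in the Gieseker--Maruyama space
$\fM(6;3,6,4)$ form an open set isomorphic to $\fN^{st}$. Its closure is a
component of dimension 19, and it is not the only one. Let $B$ be stable, and take
a surjection of $F_B$ onto the structure sheaf of three distinct points. The kernel
is $\mu$-stable with Chern polynomial $(*)$, and its double dual is $F_B$. These
kernels form a family of dimension $19+3(3+5)=43$.
\end{rem}

\end{document}
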